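\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Lb}{\underline{L}}

\begin{document}

\title{Zeno-Gravity Correspondence and the Energy Conditions\\
Which Sequences Can a Black Hole Produce?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Zeno-Gravity correspondence of Pal and Grinstein reads a summable sequence $a_n$ as the distances covered, in successive ticks of a distant clock, on the way to a horizon. We determine which sequences occur in smooth, asymptotically flat, spherically symmetric black holes, static or not, that obey the null energy condition and whose mass function is bounded below. They are exactly the sequences with $\inf a_{n+1}/a_n>0$. Necessity follows from a bound on the growth of the red-shift over any finite time. For sufficiency we surround a Schwarzschild black hole by a smooth moving shell that obeys the null, weak and strong energy conditions. Under the dominant energy condition the ratios must also be bounded above, and the steps cannot decay faster than for the Schwarzschild black hole of the same radius. That condition can be met by every sequence whose steps stay comparable while the remaining distance is halved.
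\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

A first encounter with black holes leaves the student with two accounts of one fall. The traveller reaches the horizon in a finite time, while a distant observer watches him approach it forever. Zeno's Dichotomy has the same structure: a finite journey is cut into steps of length $\frac12,\frac14,\frac18,\dots$, and a clock that ticks once per step never records the arrival.

Pal and Grinstein \cite{PG} turned this resemblance into a dictionary; P\"ossel \cite{Possel} has given a related model for the classroom. From a summable sequence they build a static metric with radial part $-f\,dt^2+dr^2/f$, in which an ingoing light ray, called Bob, covers the distance $a_n$ during the $n$-th unit of time. They argue that every summable sequence yields an event horizon in this way. Their construction does not ask whether the horizon is regular, whether the space-time is asymptotically flat, or what matter supports it. In this paper we impose all three requirements and find out which sequences survive.

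Since the size of the steps measures the red-shift, this is a question about which red-shift histories gravity allows. For static spherical black holes, Visser \cite{Visser} showed that the weak energy condition bounds the surface gravity by $1/(2r_H)$, where $r_H$ is the horizon radius. Without staticity, Helfer \cite{Helfer} expressed the growth rate of the red-shift as a curvature integral along the outgoing ray. He also observed that a slowly moving shell around a black hole makes this rate depend on time. The same rate governs Hawking-like radiation \cite{BLSV}, and Barcel\'o, Boyanov, Carballo-Rubio and Garay \cite{BBCG} have computed it for several prescribed motions of a thin shell, with no energy condition imposed. We use Helfer's formula and his idea of a surrounding shell. What we add is a bound on the curvature integral in time-dependent space-times, and a solution of the inverse problem, in which the red-shift is prescribed and the matter must obey the energy conditions. To our knowledge both are new.

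We use signature $(-+++)$ and units $G_N=c=1$, and write $G=8\pi T$ for the Einstein tensor. The null and weak energy conditions (NEC, WEC) require $G(Y,Y)\ge0$ for all null, respectively causal, vectors $Y$. The strong condition (SEC) requires $\mathrm{Ric}(Y,Y)\ge0$ for causal $Y$. The dominant condition (DEC) requires $G(Y,Y')\ge0$ for all future causal $Y,Y'$ \cite{HE}. The Reissner--Nordstr\"om metrics, Schwarzschild included, obey all four.

In section II we restate the paradox for a time-dependent black hole and give the main theorem, in section III we prove it, and in section IV we turn to the dominant energy condition.

\section{Zeno's paradox revisited}

As in Ref.~\cite{PG}, Bob is an ingoing radial light ray; a massive Bob is discussed at the end. We count his steps by the retarded time $u$ at which a distant observer sees him. In a static geometry $u=2t+\text{const}$ along his path, so this is the original counting.

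By a \emph{black hole} we mean a smooth spherically symmetric space-time containing a region $u\ge0$, $r\ge r_B(u)$ in which
\begin{equation}\label{bondi}
ds^2=-A^2f\,du^2-2A\,du\,dr+r^2d\Omega^2,\qquad f=1-\frac{2m}{r},
\end{equation}
where $A(u,r)$ and $f(u,r)$ are smooth and the following hold.
\begin{enumerate}
\item $A>0$ and $f>0$. That is, the region has no trapped or anti-trapped spheres.
\item As $r\to\infty$, $A-1$ and $f-1$ are $O(1/r)$ and the first derivatives of $A$ and $f$ tend to zero, uniformly on bounded intervals of $u$.
\item The curve $r=r_B(u)$ is an ingoing radial light ray. As $u\to\infty$ it reaches, at finite affine parameter, a point of the space-time on the event horizon, where $r=r_H>0$.
\end{enumerate}
The function $m$ is the Misner--Sharp mass \cite{MS}. We do not assume that the geometry settles down.

Bob's apparent speed is
\begin{equation}\label{w}
w(u)=-r_B'(u)=\tfrac12 Af\big|_{r=r_B(u)} .
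\end{equation}
If the observer's clock ticks at intervals $\delta>0$, Bob's steps are
\begin{equation}\label{steps}
a_n=\int_{(n-1)\delta}^{n\delta}w\,du,\qquad n=1,2,\dots
\end{equation}
We call $(a_n)$ a \emph{Zeno sequence} of the black hole. The length of the tick is arbitrary, as it is in Ref.~\cite{PG}. The distance that remains to the horizon is $s(u)=\int_u^\infty w$, and we put $s_n=s(n\delta)=\sum_{j>n}a_j$.

For Schwarzschild, $s'=-s/(2r_B)$, so $s\sim\text{const}\cdot e^{-u/2r_H}$. The tick $\delta=2r_H\ln2$ then reproduces the Dichotomy asymptotically. In any static geometry for which $Af$ is continuously differentiable up to the horizon, $w'/w=-\frac12(Af)_r$ has a limit, and hence so does $a_{n+1}/a_n$. Thus even the simple sequence $(2+(-1)^n)2^{-n}$ has no regular static realisation. The correspondence needs time dependence.

If the matter is unrestricted, time dependence is also enough. Given a summable positive sequence, choose a smooth $w>0$ satisfying \eqref{steps}. Put $r_H=s_0$, $r_B=r_H+s$ and $f=1-r_H/r$, and define
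\begin{equation}\label{lapse}
N(u)=\frac{2w}{f(r_B)}=\frac{2r_Bw}{s}.
\end{equation}
Take $A=N(u)^{\chi(r)}$, where the smooth function $\chi$ equals $1$ for $r\le3r_H$ and $0$ for $r\ge4r_H$. For $r<3r_H$ this is the Schwarzschild metric with retarded time $u_-=\int N\,du$, so the horizon is regular, and \eqref{w} holds. The real question is therefore what the energy conditions permit.

\begin{theorem}\label{main}
For a summable sequence of positive numbers $a_n$, the following are equivalent.
\begin{itemize}
\item[(i)] It is a Zeno sequence of a black hole that obeys the NEC and whose mass $m$ is bounded below.
\item[(ii)] It is a Zeno sequence of a black hole that obeys the NEC, WEC and SEC, has $m>0$, and is exactly Schwarzschild near the horizon and near infinity.
\item[(iii)] $\inf_n a_{n+1}/a_n>0$.
\end{itemize}
\end{theorem}

So Bob's steps may shrink as slowly as summability allows, and may suddenly grow by any factor, but they cannot shrink by arbitrarily large factors. The sequences $1/n^2$ and $(2+(-1)^n)2^{-n}$ are allowed. The sequence $1/n!$ is not. Neither is the sequence equal to $2^{-n}$ for odd $n$ and $3^{-n}$ for even $n$.

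Clearly (ii) implies (i). To prepare for the other implications, we interpolate the steps in a way that remembers (iii).

\begin{lemma}\label{interp}
Suppose $a_{n+1}\ge qa_n$ for all $n$, with $q>0$, and let $K=\max\{3,\ln(4/q)\}$. There is a smooth $W>0$ on $[0,\infty)$ with
\begin{equation}\label{W}
\int_{n-1}^nW\,dt=a_n,\qquad W'\ge-KW,\qquad W(t)\le K\int_t^\infty W .
\end{equation}
If the ratios $a_{n+1}/a_n$ are also bounded above, then $|W'|/W$ is bounded, and $W/a_n$ lies on $[n-1,n]$ between two positive constants independent of $n$.
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth and nondecreasing, equal to $0$ for $t\le0$ and to $1$ for $t\ge1/K$. Its mean $\gamma$ on $[0,1]$ with weight $e^{-Kt}$ satisfies $\gamma\ge e^{-1}-e^{-3}>1/4$. The numbers $c_n=a_n/\int_{n-1}^ne^{-Kt}dt$ satisfy $c_{n+1}\ge4c_n$. Define $B_0=c_1$ and $(1-\gamma)B_{n-1}+\gamma B_n=c_n$. By induction,
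\[
B_{n-1}\le c_n\le B_n\le4c_n\le c_{n+1}.
\]
On $[n-1,n]$ put $W=e^{-Kt}[B_{n-1}+(B_n-B_{n-1})\zeta(t-n+1)]$. This function is smooth and has the right integrals. Since $e^{Kt}W$ is nondecreasing, both inequalities in \eqref{W} hold. If the ratios are bounded above, then so is $B_n/B_{n-1}\le4c_n/c_{n-1}$ for $n\ge2$, which gives the last assertion.
\end{proof}

\section{Gravitational System}

\subsection{The field equations}

Write $V=Af$. The future null vectors
\[
L=A^{-1}\partial_r,\qquad \Lb=\partial_u-\tfrac12V\partial_r
\]
satisfy $g(L,\Lb)=-1$. The field $L=-\nabla u$ is affinely geodesic, and $[L,\Lb]=-kL$, where
\begin{equation}\label{kJ}
k=-\frac{A_u}{A}+fA_r+\tfrac12Af_r .
\end{equation}
Hence $\nabla_L\Lb=0$, $\nabla_{\Lb}L=kL$ and $\nabla_{\Lb}\Lb=-k\Lb$, and the Gaussian curvature of the $(u,r)$ plane is $\mathcal K=-k_r/A$. Integrated along an outgoing ray, this last identity is the curvature formula of Ref.~\cite{Helfer}.

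With the abbreviation $J=f_u+\frac12f^2A_r$, the Hessian of $r$ in this plane is
\[
\nabla^2r(L,L)=-\frac{A_r}{A^3},\qquad \nabla^2r(\Lb,\Lb)=-\frac{AJ}{2},\qquad \nabla^2r(L,\Lb)=-\frac{V_r}{2A},
\]
so its two-dimensional Laplacian is $\Box r=V_r/A$. Let $e$ be a unit vector tangent to the spheres. In any spherically symmetric space-time the mixed components of $G$ vanish and
\begin{equation}\label{warped}
G_{ab}=-\frac2r\nabla_a\nabla_br+g_{ab}\Big(\frac{2\Box r}{r}-\frac{1-f}{r^2}\Big),\qquad G(e,e)=\frac{\Box r}{r}-\mathcal K ,
\end{equation}
where $a,b$ refer to the radial plane and $f=|\nabla r|^2$. Therefore
\begin{equation}\label{einstein}
\begin{gathered}
G(L,L)=\frac{2A_r}{rA^3},\qquad G(\Lb,\Lb)=\frac{AJ}{r},\qquad G(L,\Lb)=\frac{A-(rV)_r}{r^2A},\\
G(e,e)+G(L,\Lb)=\frac{1-f}{r^2}+\frac{k_r}{A}.
\end{gathered}
\end{equation}
The NEC gives $A_r\ge0$ and $J\ge0$. In particular $0<A\le1$. Finally, a direct computation of $\Lb(\ln V)$ gives, along Bob's path,
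\begin{equation}\label{dw}
\frac{w'}{w}=-k+\frac Jf .
\end{equation}

\subsection{How fast the red-shift can grow}

Radial null vectors give no pointwise bound on $k$. We obtain an averaged bound by testing the NEC on a suitable non-radial null vector.

\begin{proposition}\label{limit}
Suppose that a black hole obeys the NEC and that $f\le F$. For $0\le u_1<u_2$ and $\beta=(u_2-u_1)/r_H$,
\begin{equation}\label{harnack}
\ln\frac{w(u_1)}{w(u_2)}\le\beta+\sqrt{F^2\beta^2+2F\beta}.
\end{equation}
In particular, if $m\ge0$ then $w(u_2)\ge e^{-1-2\beta}w(u_1)$.
\end{proposition}

\begin{proof}
Fix a length $\ell>0$, and let
\begin{equation}\label{X}
X=\alpha L+\frac{\Lb}{2\alpha},\qquad \alpha=A\sqrt{\frac{r}{2\ell}} .
\end{equation}
Then $X$ is a unit timelike vector, so $X\pm e$ are null. By \eqref{einstein},
\begin{equation}\label{S}
A\,G(X,X)=S+A\,G(L,\Lb),\qquad S=\frac{A_r}{\ell}+\frac{\ell J}{2r^2}.
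\end{equation}
The condition $G(X+e,X+e)\ge0$ thus reads
\begin{equation}\label{nec}
-k_r\le S+\frac{A(1-f)}{r^2}\le S+\frac1{r^2}.
\end{equation}

We integrate over the region $u_1\le u\le u_2$, $r_B(u)\le r\le r_1$. At fixed $u$ we have $\int A_r\,dr\le1$. At fixed $r$ the allowed values of $u$ form an interval, so $\int f_u\,du\le F$. Since $r\ge r_H$,
\[
\iint\frac{A_r}{\ell}\le\frac{\beta r_H}{\ell},\qquad
\iint\frac{f_u}{r^2}\le\frac F{r_H},\qquad
\iint\frac{f^2A_r}{2r^2}\le\frac{F^2\beta}{2r_H},\qquad
\iint\frac1{r^2}\le\beta .
\]
Hence $\iint S\le\beta r_H/\ell+\ell(2F+F^2\beta)/(4r_H)$. For the best choice of $\ell$,
\begin{equation}\label{Sint}
\iint\Big(S+\frac1{r^2}\Big)du\,dr\le\beta+\sqrt{F^2\beta^2+2F\beta}.
\end{equation}
As $r_1\to\infty$, $k(u,r_1)\to0$ uniformly on $[u_1,u_2]$. So the right side of \eqref{Sint} bounds $\int_{u_1}^{u_2}k(u,r_B)\,du$. By \eqref{dw}, $w'/w\ge-k$, and \eqref{harnack} follows. For $m\ge0$ take $F=1$.
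\end{proof}

If $m$ is bounded below, then $f$ is bounded above, because $r\ge r_H$. Take $u_2=u_1+\delta$ in \eqref{harnack} and integrate over one tick. This gives $a_{n+1}\ge qa_n$ with $q>0$ independent of $n$, so (i) implies (iii).

\subsection{A shell with a prescribed red-shift}

For the converse we must produce the factor $N(u)$ of \eqref{lapse} with acceptable matter. Consider two Reissner--Nordstr\"om metrics
\[
g_\pm=-f_\pm(r)\,du_\pm^2-2\,du_\pm dr+r^2d\Omega^2 ,
\]
with $g_-$ inside a shell $r=R(u)$ and $g_+$ outside it, where $u=u_+$. We prescribe $du_-/du=N(u)\in(0,1)$ on the shell and solve for the motion. Primes on $R$ and $N$ denote $d/du$, and $f_\pm$ and their radial derivatives $f_\pm'$ are evaluated at $R$.

The induced metrics agree when $f_++2R'=N^2f_-+2NR'$, that is, when
\begin{equation}\label{motion}
R'=\frac{N^2f_--f_+}{2(1-N)} .
\end{equation}
Define
\begin{equation}\label{DG}
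\Delta=Nf_--f_+,\qquad \Gamma=\frac{N'}{N}+\frac{f_+'-Nf_-'}{2}.
\end{equation}
The proper time $\tau$ of the shell satisfies $\xi^2\equiv(d\tau/du)^2=f_++2R'=N\Delta/(1-N)$. The shell is therefore timelike when $\Delta>0$.

Put $\xi_+=\xi$ and $\xi_-=\xi/N$, so that $\xi_\pm=d\tau/du_\pm$, and let a dot denote $d/d\tau$. If $e_0$ is the unit tangent of the shell, its outward unit normal on either side is $e_1=\xi_\pm\partial_r-e_0$. The normal derivative of $r$ and the acceleration $g(\nabla_{e_0}e_0,e_1)$ are
\begin{equation}\label{nu}
\nu_\pm=\xi_\pm-\dot R=\sqrt{f_\pm+\dot R^2},\qquad
\mathsf a_\pm=\frac{\dot\xi_\pm}{\xi_\pm}+\frac{f_\pm'}{2\xi_\pm}.
\end{equation}
For the second formula we used $\nabla_{\Lb}L=kL$, with $k=f_\pm'/2$. The jumps, outside minus inside, are $[\nu]=-\Delta/\xi$ and $[\mathsf a]=\Gamma/\xi$. Israel's junction conditions \cite{Israel} then give the surface density and pressure:
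\begin{equation}\label{israel}
8\pi\sigma=-\frac{2[\nu]}{R}=\frac{2\Delta}{R\xi},\qquad
8\pi p=[\mathsf a]+\frac{[\nu]}{R}=\frac{\Gamma-\Delta/R}{\xi}.
\end{equation}
Thus $\sigma>0$ and $\sigma+2p>0$ exactly when $\Delta>0$ and $\Gamma>0$. In that case $|p|<\sigma$ exactly when $\Gamma<3\Delta/R$. Notice that $N''$ does not appear, and that the first pair of conditions places no upper bound on $N'$.

\begin{lemma}\label{shellA}
Let $f_-=1-M/r$ and $f_+=1-2M/r$. If $0<N\le1/2$ and $N'/N>-3/(64M)$ for all $u\ge0$, then \eqref{motion} has a solution for all $u\ge0$ with $2M<R<4M$, $\Delta>0$ and $\Gamma>0$.
\end{lemma}

\begin{proof}
Start with $R$ slightly larger than $2M$, so that $f_+>0$ and $\Delta>0$. As long as $f_+\ge0$ and $\Delta\ge0$ we have $f_+<1/2$. Hence $R<4M$ and
\[
\Gamma=\frac{N'}{N}+\frac{M(1-N/2)}{R^2}\ge\frac{N'}{N}+\frac{3}{64M}>0 .
\]
At $f_+=0$, Eq.~\eqref{motion} gives $R'>0$. At $\Delta=0$ it gives $R'=-Nf_-/2$, and so
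\[
\Delta'=N'f_-+(Nf_-'-f_+')R'=Nf_-\Gamma>0 .
\]
Neither $f_+$ nor $\Delta$ can therefore reach zero. The solution stays in a compact range of $R$ and exists for all $u\ge0$.
\end{proof}

All these inequalities are strict, so the shell extends to slightly negative $u$, and we may ignore the boundary $u=0$.

\subsection{Smoothing the shell}

Theorem~\ref{main} concerns smooth metrics. Rounding off a corner of favourable sign is a familiar idea in Riemannian geometry \cite{Miao}. Here we must also keep the red-shift exact, and the vacuum on either side leaves no margin in the energy conditions. The regularised maximum of convex analysis meets both needs.

\begin{lemma}\label{smooth}
Suppose that $0<f_\pm<1$, $\Delta>0$ and $\Gamma>0$ along the shell. The metric can be changed, in an arbitrarily thin neighbourhood of the shell, into a smooth spherically symmetric metric with the same radial light rays that obeys the NEC, WEC and SEC. In that neighbourhood $0<f<1$, and $r$ increases along outgoing rays. If also $\Gamma<3\Delta/R$, the new metric can be made to obey the DEC.
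\end{lemma}

\begin{proof}
Label outgoing and ingoing rays by the proper times $t-x$ and $t+x$ at which they meet the shell. Both metrics extend across the shell $x=0$, and near it
\[
g_\pm=e^{2\omega_\pm}(-dt^2+dx^2)+r_\pm^2d\Omega^2 .
\]
On $x=0$ we have $\omega_\pm=0$, $r_\pm=R$, $\partial_x\omega_\pm=\mathsf a_\pm$ and $\partial_xr_\pm=\nu_\pm$. Writing $Z_\pm=(\omega_\pm,r_\pm)$, we get $Z_+-Z_-=x\,\eta(t,x)$ with $\eta$ smooth and $\eta(t,0)=([\mathsf a],[\nu])$.

Let $b(y)\ge0$ be a smooth even function of integral one, supported in $[-1,1]$ and nondecreasing for $y\le0$. Let $\mu''=b$, with $\mu=0$ for $y\le-1$. Then $\mu(y)=y+\mu(-y)$, so $\mu=y$ for $y\ge1$. Put $\theta=\mu'$ and $E=\mu-y\mu'$. We claim that
\begin{equation}\label{edge}
0\le\theta(1-\theta)\le b,\qquad 0\le E\le b .
\end{equation}
Indeed, for $-1\le y\le0$ monotonicity gives $\theta\le b$ and $\mu\le(1+y)\theta$, hence $E\le\theta$. The functions $\theta(1-\theta)$, $E$ and $b$ are even and vanish for $|y|\ge1$, so the claim follows.

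For a small positive function $\epsilon(t)$, define the new metric by
\[
(\omega,r)=Z_-+\epsilon\,\mu(y)\,\eta,\qquad y=x/\epsilon .
\]
It equals $g_-$ for $x\le-\epsilon$ and $g_+$ for $x\ge\epsilon$, and its radial light rays are still $t\mp x=\text{const}$. The function $\epsilon\mu(y)$ and its first and second partial derivatives are
\[
\theta x+\epsilon E,\qquad \theta\,dx+\epsilon'E\,dt,\qquad
\frac b\epsilon(dx-y\epsilon'dt)^2+\epsilon''E\,dt^2 .
\]

Let $j$ and $j_\pm$ denote the collections of derivatives of order at most two of $(\omega,r)$ and of $Z_\pm$. If $\epsilon,|\epsilon'|,|\epsilon''|\le1$, the Leibniz rule and \eqref{edge} give
\[
j=(1-\theta)j_-+\theta j_++\frac b\epsilon(dx-y\epsilon'dt)^2\eta+O(b),
\]
where the third term enters only the second derivatives. The constants in $O(\cdot)$, here and below, are locally bounded in $t$.

By \eqref{warped}, the components of $G$ in the orthonormal frame adapted to $(t,x)$ are smooth functions of $j$. They are affine in the second derivatives, with coefficients that depend only on $(\omega,r)$. The only terms with two $x$-derivatives are $-2e^{-2\omega}r_{xx}/r$ in $G_{00}$ and $e^{-2\omega}(\omega_{xx}+r_{xx}/r)$ in the two angular components. Moreover, a smooth function on the segment from $j_-$ to $j_+$ differs from its linear interpolant by $O(\theta(1-\theta))$, which is $O(b)$. Using \eqref{israel}, we conclude that in the layer $|x|\le\epsilon$
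\begin{equation}\label{Gsmooth}
G=(1-\theta)G_-+\theta G_++\frac{8\pi b}{\epsilon}\Big[\mathrm{diag}(\sigma,0,p,p)+O(\epsilon+|\epsilon'|)\Big].
\end{equation}
Every error carries the factor $b$, so the estimate holds up to the edges of the layer.

Each energy condition defines a convex cone of matrices, and all these cones contain $G_\pm$. The inequalities $\sigma>0$ and $\sigma+2p>0$ put $\mathrm{diag}(\sigma,0,p,p)$ in the interior of the NEC, WEC and SEC cones. The further inequality $|p|<\sigma$ puts it in the interior of the DEC cone. By \eqref{Gsmooth}, $G$ obeys the same conditions as soon as $\epsilon+|\epsilon'|+|\epsilon''|$ lies below a suitable positive continuous function of $t$. Such an $\epsilon$ exists: sum a locally finite family of nonnegative bump functions whose positivity sets cover the $t$-axis, with small enough positive coefficients.

Finally, up to $O(\epsilon+|\epsilon'|)$ we have $\omega=0$, $r_t=\dot R$ and $r_x=(1-\theta)\nu_-+\theta\nu_+$ in the layer. By \eqref{nu}, $f=e^{-2\omega}(r_x^2-r_t^2)$ lies between $f_+$ and $f_-$ up to the same error. After shrinking $\epsilon$ we therefore have $r_x>|r_t|$ and $0<f<1$.
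\end{proof}

\subsection{Completing the dictionary}

We now prove that (iii) implies (ii). Take $W$ and $K$ from Lemma~\ref{interp}, and set
\begin{equation}\label{choice}
M=r_H=s_0,\qquad \delta=22Kr_H,\qquad w(u)=\delta^{-1}W(u/\delta),\qquad r_B=r_H+s .
\end{equation}
Then \eqref{steps} holds, and $r_B\le2r_H$. Define $N$ by \eqref{lapse}. From \eqref{W},
\[
N\le\frac{4r_HK}{\delta}<\frac12,\qquad
\frac{N'}{N}=\frac{w'}{w}+\frac ws-\frac w{r_B}\ge-\frac1{22M}>-\frac3{64M}.
\]
Lemma~\ref{shellA} supplies a shell that stays outside $r=2M=2r_H$, and hence outside Bob. Lemma~\ref{smooth} smooths it without touching him.

The result has the form \eqref{bondi} with $0<f<1$. It is Schwarzschild with $A=1$ outside the layer, and Schwarzschild of radius $r_H$ with $A=N$ inside it. By \eqref{lapse}, $r_B$ is an ingoing light ray of the inner metric. It tends to $r_H$, so $u_-\to\infty$ as $u\to\infty$. Every outgoing ray from $r>r_H$ thus crosses the shell and reaches infinity. Continue the inner Schwarzschild metric across $r=r_H$ in the usual way. This surface is then the event horizon, and Bob crosses it smoothly. Theorem~\ref{main} is proved.

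The two halves of the proof agree in order of magnitude. If $q=\inf a_{n+1}/a_n$, any realisation with $m\ge0$ that obeys the NEC needs $\delta/r_H\ge\frac12(\ln(1/q)-1)$, by Proposition~\ref{limit}. Ours has $\delta/r_H=22\max\{3,\ln(4/q)\}$.

Table~\ref{dic} collects the resulting dictionary. Its last two entries are proved in the next section.

\begin{table}[ht]
\caption{Dictionary for summable positive sequences}\label{dic}
\centering
\begin{tabular}{|l|c|l|}
\hline\hline
Zeno & & Gravity\\
\hline
No further condition & $\Longleftrightarrow$ & Some black hole, arbitrary matter\\
Ratios $a_{n+1}/a_n$ converge & $\Longleftarrow$ & Static, with regular horizon\\
Ratios bounded away from $0$ & $\Longleftrightarrow$ & NEC, with $m$ bounded below\\
Ratios bounded away from $0$ & $\Longleftrightarrow$ & NEC, WEC and SEC, with $m>0$\\
Ratios bounded away from $0$ and $\infty$ & $\Longleftarrow$ & DEC\\
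Steps comparable over each halving & $\Longrightarrow$ & DEC and SEC\\
\hline
\end{tabular}
\end{table}

\section{Generalisation \& Discussion}

The pressure in our shell may exceed its density. If the DEC forbids this, further restrictions appear. A sufficient condition then comes from Zeno's own way of dividing the journey. We say that a sequence has the \emph{halving property} if, for some $C$,
\begin{equation}\label{halving}
C^{-1}a_n\le a_j\le Ca_n\quad\text{whenever } j>n\ge1\text{ and } s_{j-1}\ge\tfrac12s_n .
\end{equation}
In words, the steps that cover the next half of the remaining distance are all comparable to the step just taken.

\begin{theorem}\label{dec}
\begin{itemize}
\item[(a)] If a black hole obeys the DEC, then each of its Zeno sequences satisfies
\[
0<\inf_n\frac{a_{n+1}}{a_n}\le\sup_n\frac{a_{n+1}}{a_n}<\infty .
\]
\item[(b)] Under the same hypothesis, $w(u)\ge c\,e^{-u/2r_H}$ for some $c>0$, and hence $a_n\ge c'e^{-n\delta/2r_H}$ for some $c'>0$. Schwarzschild attains this exponent.
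\item[(c)] Every summable positive sequence with the halving property is a Zeno sequence of a black hole that obeys all four energy conditions and is exactly Reissner--Nordstr\"om near the horizon and near infinity.
\end{itemize}
\end{theorem}

In a static geometry with surface gravity $\kappa$ one has $w'/w\to-\kappa$, so (b) is a time-dependent counterpart of Visser's bound \cite{Visser}.

\begin{proof}[Proof of (a)]
The DEC gives $G(L,\Lb)\ge0$, that is, $(rV)_r\le A$. Together with $A_r\ge0$, this yields $(rf)_r\le1$, which is the familiar monotonicity $m_r\ge0$ \cite{Hayward}. Since $m$ is bounded along Bob's path, it is bounded below everywhere. Thus $f\le F$ for some $F$, and the lower bound follows from Proposition~\ref{limit}.

For the upper bound we use $G(X+e,X-e)\ge0$, with $X$ as in \eqref{X}. By \eqref{einstein} and \eqref{S}, it reads
\[
k_r\le S+\frac{A(1+f)}{r^2}-\frac{2(rV)_r}{r^2}.
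\]
Since $(rV)_r/r^2=(V/r)_r+2V/r^2$, this implies $(k+2V/r)_r\le S+1/r^2$. On Bob's path $V=-2r_B'$. Integrating and using \eqref{Sint} and \eqref{dw}, we find
\[
\ln\frac{w(u_2)}{w(u_1)}\le\beta+\sqrt{F^2\beta^2+2F\beta}+4\ln\frac{r_B(0)}{r_H}+\int_0^\infty\frac Jf\Big|_{r_B}du .
\]
It remains to see that the last integral is finite. Bob's affine parameter $\lambda$ obeys $\lambda''/\lambda'=-k$. So by \eqref{dw}, $J/f$ is the $u$-derivative of $\ln|dr/d\lambda|$. This has a finite limit because Bob reaches a regular point at finite $\lambda$. Taking $u_2=u_1+\delta$ and integrating over a tick finishes the proof.
\end{proof}

\begin{proof}[Proof of (b)]
For large $r_1$ put
\[
D(u)=\int_{r_B(u)}^{r_1}\Big(\frac1f-1\Big)\frac{dr}{r}.
\]
The inequality $(rV)_r\le A$ says that $(\ln V)_r\le(1/f-1)/r$. Hence $\ln V(u,r_1)-\ln(2w)\le D(u)$. The inequality $J\ge0$ says that $(1/f)_u\le A_r/2$. Writing $A_B$ and $f_B$ for the values on Bob's path, we get
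\[
D'\le\frac{1-A_B}{2r_B}+\frac{A_B(1-f_B)}{2r_B}\le\frac1{2r_H}.
\]
Thus $2w(u)\ge V(u,r_1)\,e^{-D(0)-u/2r_H}$. As $r_1\to\infty$, $V(u,r_1)\to1$, and $D(0)$ converges because $f-1=O(1/r)$. The Schwarzschild rate was computed in section II.
\end{proof}

For (c) we use charged shells. A shell with an extremal exterior can produce a large red-shift with little pressure, as is well known from the study of quasi black holes \cite{LZ}. We need a moving version of this fact.

\begin{lemma}\label{shellB}
Let $f_+=(1-M/r)^2$, and let $f_-$ be a subextremal or extremal Reissner--Nordstr\"om function of positive mass at most $M/100$. If $0<N\le1/10$ and $M|N'|\le N^2/10$ for all $u\ge0$, then \eqref{motion} has a solution for all $u\ge0$ with $M<R<1.2M$ and $0<\Gamma<3\Delta/R$.
\end{lemma}

\begin{proof}
For $R\ge M$ we have $0.98\le f_-<1$ and $0\le Rf_-'/2\le0.01$. Put $\phi=1-M/R$ and $y=\phi/N$, and start with $y=1$. While $\frac12\le y\le\frac32$ we have $0<\phi\le0.15$, so $M<R<1.2M$ and $(1-\phi)^2>0.72$. Equation \eqref{motion} becomes
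\[
\frac{My'}{N}=\frac{(1-\phi)^2(f_--y^2)}{2(1-N)}-y\frac{MN'}{N^2}.
\]
The right side exceeds $0.26-0.05$ at $y=\frac12$, and is less than $-0.45+0.15$ at $y=\frac32$. So $y$ stays in this interval for all $u\ge0$. There
\[
\frac\Delta N=f_--Ny^2>\frac34,\qquad
\frac{R\Gamma}{N}=\frac{RN'}{N^2}+y(1-\phi)-\frac{Rf_-'}{2}\in[0.29,\,1.62].
\]
Since $1.62<9/4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of (c)]
We use two shells. The inner one produces the overall trend of the steps, and the outer one supplies their bounded fluctuations.

The case $j=n+1$ of \eqref{halving} bounds the ratios on both sides. Lemma~\ref{interp} therefore gives $W$, comparable to $a_n$ on $[n-1,n]$, and a constant $K_1$ with $|W'|\le K_1W$ and $W\le K_1s$. Here $s=\int_t^\infty W$ decreases from $s_0$ to $0$. So we may write $W=\Phi(s)$, and we continue $\Phi$ as a constant for $s>s_0$.

The values $\Phi(s)$ and $\Phi(\tilde s)$ are uniformly comparable for $s/2\le\tilde s\le s$. To see this, suppose that $s$ is reached in step $n$ and $\tilde s$ in step $j>n$. Then $s_{j-1}\ge\tilde s\ge s_n/2$, and \eqref{halving} applies. The other cases are immediate or reduce to $s=s_0$. Convolving $\Phi$, as a function of $\ln s$, with a smooth compactly supported probability density now gives a smooth $\Psi>0$ such that
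\[
C_1^{-1}\le\Psi/\Phi\le C_1,\qquad s\,|\Psi'(s)|\le C_1\Psi(s)
\]
for some constant $C_1$.

Set
\[
r_H=1000(C_1+2)s_0,\qquad f_0=\frac{(r-r_H)(r-r_H+s_0)}{r^2},\qquad M_1=100r_H,\qquad M_2=100M_1 .
\]
The function $f_0$ is subextremal Reissner--Nordstr\"om, with outer horizon $r_H$ and mass less than $r_H$. From the inside out, we use $f_0$, $(1-M_1/r)^2$ and $(1-M_2/r)^2$, with retarded times $u_0$, $u_1$ and $u$. Put $w=\Phi(s)/\delta$, where now $s=s(u)$, and $r_B=r_H+s$. With $c=1/(10C_1)$, prescribe
\[
N_2=\frac{du_1}{du}=\frac{c\,\Phi}{\Psi},\qquad
N_1=\frac{du_0}{du_1}=\frac{2w_1}{f_0(r_B)},\qquad\text{where}\quad
w_1=-\frac{ds}{du_1}=\frac{\Psi}{c\,\delta}.
\]
Then $N_1N_2f_0(r_B)/2=w$, as \eqref{w} requires. It remains to check the hypotheses of Lemma~\ref{shellB} for large $\delta$. The constants above do not depend on $\delta$.

For the outer shell, $c/C_1\le N_2\le1/10$, and
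\[
\Big|\frac{d\ln N_2}{du}\Big|\le\frac{|w'|}{w}+\frac{C_1w}{s}\le\frac{(1+C_1)K_1}{\delta}.
\]
So the hypotheses hold for large $\delta$. Also $u_1\to\infty$ as $u\to\infty$.

For the inner shell, at $r=r_B$ we have
\[
\frac{s_0}{4r_H^2}\le\frac{f_0}{s}\le\frac{2s_0}{r_H^2},\qquad
\Big|\frac{f_0'}{f_0}\Big|=\Big|\frac1s+\frac1{s+s_0}-\frac2{r_B}\Big|\le\frac2s .
\]
As $\Psi/s\le C_1K_1$, it follows that $N_1=O(1/\delta)$ uniformly, so $N_1\le1/10$ for large $\delta$. Further,
\[
M_1\Big|\frac{d\ln N_1}{du_1}\Big|\le M_1(C_1+2)\frac{w_1}{s}
=M_1(C_1+2)\frac{N_1f_0}{2s}\le\frac{100(C_1+2)s_0}{r_H}N_1=\frac{N_1}{10}.
\]

Lemma~\ref{shellB} now gives two shells with $r_B<M_1<R_1<1.2M_1<M_2<R_2$. Lemma~\ref{smooth} smooths them separately and preserves all four energy conditions. As in section III, $u_0\to\infty$, the surface $r=r_H$ is a regular event horizon, and Bob's steps are the $a_n$.
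\end{proof}

The halving property holds whenever $a_n$ is comparable to $n^{-p}$ with $p>1$, because then $s_{j-1}\ge s_n/2$ bounds $j/n$. It also holds whenever
\[
q=\inf_n\frac{a_{n+1}}{a_n}>0\quad\text{and}\quad\limsup_n\frac{a_{n+1}}{a_n}<1 .
\]
In that case $s_n\le Ca_n$ for some $C$. For $j$ as in \eqref{halving} we get $a_j\le s_n\le Ca_n$ and $(C+1)a_j\ge s_{j-1}\ge qa_n/2$. Thus, among sequences that pass the ratio test, condition (iii) is necessary and sufficient for the DEC as well.

In general the DEC is strictly more restrictive. Take $a_n=2^{i^2-2n}$ for $i^2\le n<(i+1)^2$. This sequence is at most $2^{-n}$ and has ratios at least $1/4$, so it satisfies Theorem~\ref{main}. Its ratios at the squares are unbounded, so no black hole obeying the DEC produces it.

Bob need not be a light ray. Suppose that a massive body crosses the horizon at the same event as the ray. Near that event, its proper time $\tau$ and the radius $r_B$ are smooth functions of a regular label for the outgoing rays, with nonzero derivatives. For $r_B$ this holds because $|dr/d\lambda|$ is nondecreasing. So the body's red-shift factor $d\tau/du$, divided by $w$, has a positive limit, and all our necessary conditions hold for steps measured in its proper time.

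Conversely, the construction of section III works for free fall. In \eqref{choice}, read $w$ as $d\tau/du$ and $s$ as the remaining proper time. Let the body follow the inner geodesic $dr/d\tau=-\sqrt{r_H/r}$, for which $d\tau/du_-=1-\sqrt{r_H/r}$, and replace \eqref{lapse} by $N=w/(1-\sqrt{r_H/r})$. The denominator decreases with time and is at least $s/(6r_H)$. Hence $N'/N\ge w'/w$ and $N\le6r_HK/\delta<1/2$, and Lemma~\ref{shellA} applies as before.

Some questions remain open. For the DEC we have no complete characterisation: Theorem~\ref{dec} does not decide the sequence $1/(n\ln^2(n+1))$, which has bounded ratios but lacks the halving property. We do not know whether the lower bound on $m$ can be dropped from Theorem~\ref{main}(i). Finally, our shells are defined by their stress-energy and not by an equation of state. A specific matter model may allow far fewer sequences than the energy conditions do.

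\end{document}
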